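# Kapitza thermal resistance in linear chain models: all thermodynamic limits.

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Kapitza resistance of a conservative linear inclusion in a harmonic chain between Langevin thermostats depends on how the two chain fragments are made infinite. Exact expressions have been available for the non-resonant limit and for fragments of equal length. Here all possible limits are found and reduced to explicit single integrals. The limit is selected by an integer relation $nL_1-mL_2=k$ between the fragment lengths, and each such relation multiplies the non-resonant transmission by an explicit Poisson kernel. The ratio of the lengths is not sufficient: for an isotopic defect, every rational ratio gives infinitely many different resistances. Every limit is positive if the inclusion reflects, and lies between explicit bounds. For a symmetric system, the lower bound is attained only at the central position. For a defect of large mass $M$, the resistance grows as $M$, $M^{3/2}$ or $M^{5/3}$, depending on the limit. The stationary temperature of a light defect is also found, and shows no "dip" at the central position. The classification extends to two- and three-dimensional bars with an arbitrary inclusion.

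## 1. Introduction

The temperature jump at an interface carrying a heat flux was first measured by Kapitza [1]. The acoustic and diffuse mismatch models [2–4] relate this jump to phonon transmission, but they require an assumption about the distribution of the incident phonons. In a harmonic chain between Langevin thermostats, this distribution follows from the dynamics. Rieder, Lebowitz and Lieb solved the homogeneous chain [5], and Green function methods cover general harmonic lattices [6–8].

Chains with an isolated defect were studied numerically in Refs. [9,10]. Gendelman and Paul [11] then treated an arbitrary conservative linear inclusion. They found that the resistance has no universal thermodynamic limit, and sorted the limits by the asymptotic ratio of the fragment lengths. They evaluated the non-resonant case and the 1:1 resonance. The other resonances were left as unevaluated phase averages, and higher dimensions as a problem for further work. Their subsequent paper [12] treats the boundary between two different chains.

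Similar averages arise for an electron crossing three barriers. The average over independent phases is known there [13–15]. Jakobs et al. [14] also recognized the role of commensurate spacings, and derived an approximation for that case in the limit of strong barriers.

The present work gives the complete solution for the chain: every resonance, every offset from it, and arbitrary frictions and pinning. The main tool is a factorization of some of the Fourier coefficients of the transmission. Factorizations of this kind are known for two-dimensional autoregressive processes [16,17]. The coefficients that factorize turn out to be exactly those that can survive in a long chain.

The paper is organized as follows. Section 2 lists and evaluates all limits, and derives bounds on the resistance. Section 3 treats the isotopic defect and its asymptotics. Section 4 addresses the temperature of a light defect. Section 5 extends the treatment to two and three dimensions, and Section 6 contains concluding remarks. The longer derivations are given in the Appendices.

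## 2. Kapitza resistance in a linear chain with inclusion: all resonances.

Two uniform fragments occupy the sites $-N_1\le l\le-1$ and $1\le l\le N_2$, and obey

$$\ddot u_l+(2+\nu^2)u_l-u_{l-1}-u_{l+1}=0,\qquad \nu\ge0. \tag{1}$$

They are attached to walls at $l=-L_1$ and $l=L_2$, where $L_j=N_j+1$. The terminal particles also experience frictions $\gamma_1,\gamma_2>0$ and independent white noises of intensities $2\gamma_1T_+$ and $2\gamma_2T_-$. We set $\Delta T=T_+-T_->0$. The model of Ref. [11] has $\nu=0$ and $\gamma_1=\gamma_2$.

The inclusion is any finite harmonic network, with diagonal mass matrix $\mathbf M$ and symmetric stiffness matrix $\mathbf K$:

$$\mathbf M\ddot{\mathbf X}+\mathbf K\mathbf X=\mathbf e_1u_{-1}+\mathbf e_2u_1 . \tag{2}$$

The vectors $\mathbf e_j$ select the two contact particles, which may coincide. The displacement $\mathbf e_j^T\mathbf X$ plays the role of $u_0$ for fragment $j$. We assume that the total potential energy is positive definite and that the transmission through the inclusion is not identically zero. We also assume that no mode of the inclusion leaves both contacts at rest, since such a mode would be decoupled from the chain.

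An undamped oscillation would leave the terminal particles at rest, and hence by (1) also the fragments and the contacts. Therefore all oscillations decay and the stationary state is unique. Let $J$ be its heat flux, and $T_j$ the kinetic temperature averaged over fragment $j$. The Kapitza resistance is $R_K=(T_1-T_2)/J$.

Let $G(\omega)$ be the amplitude of the right terminal particle when a unit harmonic force acts on the left one. The flux is given exactly by [6,7]

$$J=\frac{\Delta T}{2\pi}\int_0^\infty\mathcal T\,d\omega,\qquad \mathcal T=4\gamma_1\gamma_2\omega^2|G|^2 . \tag{3}$$

In the propagation zone, $\omega^2=\nu^2+4\sin^2(q/2)$ with $0<q<\pi$, and the group velocity is $v=\sin q/\omega$. With the time factor $e^{-i\omega\tau}$, write $u_l=\alpha_je^{iql}+\beta_je^{-iql}$ in fragment $j$. Setting $\mathbf E=(\mathbf e_1,\mathbf e_2)$, one obtains from (2)

$$\begin{pmatrix}\beta_1\\ \alpha_2\end{pmatrix}=\mathbf S\begin{pmatrix}\alpha_1\\ \beta_2\end{pmatrix},\qquad
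\mathbf S=\begin{pmatrix}r_1&t\\ t&r_2\end{pmatrix}=-\mathbf 1-2i\sin q\;\mathbf E^T(\mathbf K-\omega^2\mathbf M-e^{iq}\mathbf E\mathbf E^T)^{-1}\mathbf E . \tag{4}$$

This matrix is rational in $e^{iq}$, and it is unitary by energy conservation. The equations for the terminal particles give

$$\begin{gathered}
\alpha_1=\rho_1e^{2iqL_1}\beta_1+\frac{e^{iqL_1}}{c_1},\qquad \beta_2=\rho_2e^{2iqL_2}\alpha_2,\qquad G=-\frac{2i\sin q}{c_2}e^{iqL_2}\alpha_2,\\
c_j=1-i\gamma_j\omega e^{iq},\qquad \rho_j=-\frac{1-i\gamma_j\omega e^{-iq}}{c_j},\qquad 1-|\rho_j|^2=\frac{4\gamma_j\omega\sin q}{|c_j|^2}.
\end{gathered} \tag{5}$$

Thus each thermostat acts as a mirror with reflection amplitude $\rho_j$. Introduce the parameters

$$|r_1|=|r_2|=\tanh x,\qquad |\rho_j|=\tanh y_j,\qquad \cosh2y_j=\frac{1+\gamma_j^2\omega^2}{2\gamma_j\omega\sin q},\qquad \varphi_j=2qL_j+\arg(r_j\rho_j). \tag{6}$$

Unitarity gives $\det\mathbf S=e^{i(\arg r_1+\arg r_2)}$; where $r_j=0$, we choose the arguments to satisfy this relation. The solution of (4) and (5) is then

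$$\mathcal T=\frac{(1-|\rho_1|^2)(1-|\rho_2|^2)\,|t|^2}{|1-(z_1+z_2)\tanh x+z_1z_2|^2},\qquad z_j=|\rho_j|e^{i\varphi_j}. \tag{7}$$

Suppose that, along a sequence $L_1,L_2\to\infty$, this oscillating function of $q$ converges weakly to $\langle\mathcal T\rangle$ on closed subintervals of $(0,\pi)$. Appendix A proves that the flux and the temperatures then converge to

$$\begin{gathered}
J=\frac{\Delta T}{2\pi}\int_0^\pi\langle\mathcal T\rangle v\,dq,\\
T_1=T_+-\frac{\Delta T}{2\pi}\int_0^\pi\langle\mathcal T\rangle\cosh2y_1\,dq,\qquad
T_2=T_-+\frac{\Delta T}{2\pi}\int_0^\pi\langle\mathcal T\rangle\cosh2y_2\,dq .
\end{gathered} \tag{8}$$

It also shows that, for any $\varepsilon>0$, the local temperature in fragment $j$ differs from $T_j$ by more than $\varepsilon$ at only a bounded number of sites.

We now classify the sequences. A sequence is called $(m{:}n,k)$-*resonant* if all its terms satisfy

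$$nL_1-mL_2=k, \tag{9}$$

with fixed coprime positive integers $m,n$ and a fixed integer $k$. It is called *non-resonant* if $|nL_1-mL_2|\to\infty$ for every such pair $m,n$.

Every sequence has a subsequence of one of these types. Indeed, if it is not non-resonant, some combination $nL_1-mL_2$ takes the same value infinitely often. Every triple $(m,n,k)$ occurs. An irrational, zero or infinite limit of $L_1/L_2$ implies non-resonance, whereas a rational limit is compatible with both types. The resonant average of Ref. [11] corresponds to the single offset $k=n-m$.

Expand (7) in the harmonics $e^{i(p_1\varphi_1+p_2\varphi_2)}$. The series converges absolutely and uniformly for $q$ in closed subintervals of $(0,\pi)$. By the Riemann–Lebesgue lemma, a harmonic tends weakly to zero if $|p_1L_1+p_2L_2|\to\infty$. In the non-resonant case only the constant term survives. In the resonant case the survivors are $(p_1,p_2)=p(n,-m)$ with integer $p$.

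The two indices of a surviving harmonic never have the same sign. For such indices, Appendix B establishes the factorization

$$\frac1{4\pi^2}\iint\mathcal T\,e^{i(p_1\varphi_1-p_2\varphi_2)}d\varphi_1d\varphi_2=\frac2Q\,\lambda_1^{p_1}\lambda_2^{p_2},\qquad p_1,p_2\ge0, \tag{10}$$

where

$$\begin{gathered}
Q^2=[\cosh2x+\cosh(2y_1+2y_2)]\,[\cosh2x+\cosh(2y_1-2y_2)],\\
\lambda_{1,2}=\frac{\sinh2x\,\sinh2y_{1,2}}{\cosh2y_{2,1}+\cosh2x\cosh2y_{1,2}+Q}\in[0,1).
\end{gathered} \tag{11}$$

The surviving terms therefore form two complex conjugate geometric series. To write their sum, define

$$\mathcal T_h=\frac2{\cosh2y_1+\cosh2y_2},\qquad \Theta_\pm=\left[1+\frac{\sinh^2x}{\cosh^2(y_1\pm y_2)}\right]^{-1},\qquad \Theta_0=\sqrt{\Theta_+\Theta_-}. \tag{12}$$

Here $\mathcal T_h$ is the mean transmission of the homogeneous chain, and $2/Q=\mathcal T_h\Theta_0$. We arrive at the main result.

*Along every non-resonant sequence, $\langle\mathcal T\rangle=\mathcal T_h\Theta$ with $\Theta=\Theta_0$. Along every $(m{:}n,k)$-resonant sequence, $\langle\mathcal T\rangle=\mathcal T_h\Theta$ with*

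$$\begin{gathered}
\Theta=\Theta_0\,\frac{1-w^2}{1-2w\cos\chi+w^2},\\
w=\lambda_1^n\lambda_2^m,\qquad \chi=2qk+n\arg(r_1\rho_1)-m\arg(r_2\rho_2).
\end{gathered} \tag{13}$$

*In both cases the flux and the temperatures converge to (8), and the resistance converges to*

$$R[\Theta]=\frac{2\int_0^\pi(1-\Theta)\,dq}{\int_0^\pi\mathcal T_h\Theta\,v\,dq}. \tag{14}$$

*There are no other thermodynamic limits.*

We write $R_K(m{:}n,k)$ for the resonant values, and $R_K^0$, $J^0$ for the non-resonant resistance and flux.

Bounds follow from a second identity proved in Appendix B:

$$\frac{1+\lambda_1\lambda_2}{1-\lambda_1\lambda_2}=\sqrt{\frac{\Theta_+}{\Theta_-}} . \tag{15}$$

The last factor in (13) lies between $(1-w)/(1+w)$ and its inverse, and $w\le\lambda_1\lambda_2$. Since $R[\Theta]$ decreases when $\Theta$ increases, every thermodynamic limit satisfies

$$|t|^2\le\Theta_-\le\Theta\le\Theta_+\le1,\qquad R[\Theta_+]\le R_K\le R[\Theta_-]. \tag{16}$$

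If $r_j\equiv0$, all limits equal zero. Otherwise $r_j$ has finitely many zeros, so $\Theta_+<1$ almost everywhere. Hence *a reflecting inclusion has positive resistance, and reduces the flux, in every limit*.

Consider now a symmetric system, $r_1=r_2$ and $\gamma_1=\gamma_2$, with a reflecting inclusion. The central position $(1{:}1,0)$ gives $w=\lambda_1\lambda_2$ and $\chi=0$, so $\Theta=\Theta_+$. In any other limit, either $w<\lambda_1\lambda_2$ or $\cos\chi<1$ almost everywhere. Thus *the lower bound in (16) is attained at the central position and in no other limit*. In particular, a symmetric system has a universal thermodynamic limit if and only if the inclusion is reflectionless.

The resonant values can accumulate only at $R_K^0$. Indeed, $w\to0$ almost everywhere as $m+n\to\infty$, independently of $k$, and $0\le\Theta\le1$. For fixed $m,n$, the resonant terms vanish as $|k|\to\infty$ by the Riemann–Lebesgue lemma.

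The latter convergence can be made precise. Let $\nu=0$, and suppose that $r_j=0$ at $q=0$ and that $t\ne0$ for $0\le q<\pi$. Suppose also that at $q=\pi$ the function $t$ has a simple zero and $r_1=r_2=-1$. No symmetry is required. Then Appendix C gives $\Theta_0'(\pi)\neq0$ and

$$R_K(m{:}n,k)-R_K^0\sim\frac{\pi\,|\Theta_0'(\pi)|\,\Delta T}{12J^0}\,\frac1{k^2},\qquad |k|\to\infty . \tag{17}$$

The coefficient is the same for all $m{:}n$. For such inclusions, *every rational ratio of the lengths gives infinitely many different limits*.

## 3. The case of a single isotopic defect.

### 3.1 Exact expressions.

Let the inclusion be one particle of mass $M=1+\mu\neq1$, with unchanged springs, and let $\gamma_1=\gamma_2=\gamma$. Equations (4), (12) and (15) give

$$\begin{gathered}
t=\frac1{1-i\xi},\qquad r_1=r_2=r=t-1,\qquad \xi=\frac{\mu\omega^2}{2\sin q},\qquad \zeta=\frac{\mu\gamma\omega^3}{1+\gamma^2\omega^2},\\
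\Theta_-=\frac1{1+\xi^2},\qquad \Theta_+=\frac1{1+\zeta^2},\qquad
w=\left(\frac{\sqrt{1+\xi^2}-\sqrt{1+\zeta^2}}{\sqrt{1+\xi^2}+\sqrt{1+\zeta^2}}\right)^{(m+n)/2}.
\end{gathered} \tag{18}$$

The phase is $\chi=2qk+(n-m)\arg(r\rho)$, and the flux is

$$J=\frac{\gamma\Delta T}\pi\int_0^\pi\frac{\Theta\sin^2q}{1+\gamma^2\omega^2}\,dq . \tag{19}$$

In the rest of this section $\nu=0$, so that $\xi=\mu\tan(q/2)$. The choices $\Theta=\Theta_0$ and $\Theta=\Theta_+$ reproduce the two solutions of Ref. [11]. For $N_1-N_2=k$, Eq. (13) simplifies to

$$\Theta=\frac1{1+\zeta^2\cos^2kq+\xi^2\sin^2kq}. \tag{20}$$

### 3.2 Asymptotic behavior.

The isotopic defect satisfies the assumptions leading to (17), with

$$|\Theta_0'(\pi)|=\frac{1+4\gamma^2}{2|\mu|\sqrt{(1+4\gamma^2)^2+64\mu^2\gamma^2}} .$$

For *weak friction*, Eq. (20) with $k=0$ gives $R_K\sim40\mu^2\gamma$, as in Ref. [11]. For $k=\pm1$ one has $\Theta\to(1+\mu^2\omega^4/4)^{-1}$, so $R_K\propto1/\gamma$. Adding a single particle to an arbitrarily long chain thus multiplies the resistance by a factor of order $\gamma^{-2}$.

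For a *heavy defect*, let $M\to\infty$ at fixed $\gamma$, after the thermodynamic limit. Then $\Theta\le\Theta_+\to0$, so $T_1-T_2\to\Delta T$. Appendix C yields

$$\frac1{R_K}\sim\frac J{\Delta T}\sim
\begin{cases}
\dfrac{1}{3\sqrt{2(m^2+n^2)}}\;M^{-1}, & k=0,\\[3mm]
\dfrac{\gamma\,(m+n)}{\sqrt2\,\big[\sqrt{2(m^2+n^2)}-(n-m)\operatorname{sgn}k\big]^{1/2}}\;(|k|M)^{-3/2}, & k\ne0,\\[4mm]
\dfrac{\Gamma(1/3)\Gamma(1/6)}{3\pi^{3/2}}\,\gamma^{1/3}M^{-5/3}, & \text{non-resonant.}
\end{cases} \tag{21}$$

The way of taking the limit therefore changes the scaling exponent itself. The first line does not depend on the friction, and for $m=n=1$ it reduces to the value $1/(6M)$ of Ref. [11]. The last line corrects the non-resonant estimate $J\propto\gamma/M$ of that paper. That estimate omits the factor $\sqrt{\Theta_+}$, which is not close to unity when $\gamma M\gg1$.

## 4. Temperature of the defect. Stationary state and the thermal "dip".

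We keep $\nu=0$ and equal frictions. For $M<1$, the infinite chain has a localized mode $u_l=(-1)^le^{-\kappa|l|}$, with $e^\kappa=(2-M)/M$. The share of the defect in the kinetic energy of this mode is

$$\eta=\frac{M}{M+2/(e^{2\kappa}-1)}=\frac{2(1-M)}{2-M}. \tag{22}$$

Lack of excitation of localized modes is the accepted explanation of temperature dips in harmonic chains [11,18]. In the stationary state, however, this mode is excited at every chain length.

Let $P_0$ be the equilibrium velocity spectrum of the defect, normalized to unit mass (Appendix A). By (A1) and reciprocity, the defect temperature in a finite chain is exactly

$$T_{\rm def}=T_-+\Delta T\int\frac{|\psi_{N_2}|^2}{|\psi_{N_1}|^2+|\psi_{N_2}|^2}\,P_0(d\omega), \tag{23}$$

where $\psi_d$ is defined in (A1). For $N_1=N_2$ this gives $T_{\rm def}=(T_++T_-)/2$ for every mass, so there is no stationary dip at the central position. For $T_+=T$, $T_-=0$ and small $1-M$, Ref. [11] gives $T(M-1/2)$. The difference is the contribution $\eta T/2\approx(1-M)T$ of the localized mode.

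Now take a non-resonant sequence. The measure $P_0$ converges weakly to that of the infinite chain. The latter has mass $1-\eta$ in the propagation zone, without atoms, and an atom $\eta$ at the localized frequency.

Inside the zone, the contributions of the two thermostats are given by the same smooth function of the phases, with $\varphi_1$ and $\varphi_2$ interchanged. Their non-resonant averages are therefore equal. Near the localized frequency, $|\psi_{N_2}/\psi_{N_1}|$ is exponential in $N_2-N_1$, so the fraction in (23) tends uniformly to 1 or 0. Hence

$$T_{\rm def}\to\frac{T_++T_-}2\pm\frac{1-M}{2-M}\,\Delta T\qquad\text{as }N_2-N_1\to\pm\infty . \tag{24}$$

The localized mode takes the temperature of the nearer thermostat, however distant both are. For $M>1$ the atom is absent, and the non-resonant limit is $(T_++T_-)/2$.

The dip of Ref. [11] describes the chain before this mode has thermalized. We do not estimate the relaxation time here. It is known to be exponentially long for a related impurity model [19].

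## 5. Kapitza resistance in two and three dimensions.

Replace each site by a layer of $\mathcal A$ particles, and $\nu^2$ in (1) by a symmetric non-negative matrix describing the transverse springs. Every particle of a terminal layer has its own thermostat. The inclusion is again an arbitrary finite network, for example a point defect or a constriction. It now has two contact layers, so $\mathbf E$ has $2\mathcal A$ columns. The assumptions of Section 2 are retained, and the resistance per unit area is $\mathcal A(T_1-T_2)/J$.

Diagonalization of the transverse matrix splits each fragment into independent chains, or channels, with pinning $\nu_a$ [8,20]. The inclusion mixes these channels. Channel $a$ is open when $\nu_a^2<\omega^2<\nu_a^2+4$. For a closed channel we choose $q_a$ with $|e^{iq_a}|<1$. With $\mathbf q$ the diagonal matrix of wavenumbers, (4) becomes

$$\mathbf S=-\mathbf 1-2i\,\mathbf E^T(\mathbf K-\omega^2\mathbf M-\mathbf Ee^{i\mathbf q}\mathbf E^T)^{-1}\mathbf E\sin\mathbf q, \tag{25}$$

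and (5) holds in each channel.

Let $\hat{\mathbf S}$ be the open-channel block of $(\sin\mathbf q)^{1/2}\mathbf S(\sin\mathbf q)^{-1/2}$, which is unitary. On the same channels, let $\mathbf Z=\operatorname{diag}(\rho_{ja}e^{2iq_aL_j})$. Up to corrections that vanish in the limit, the transmission from the left channel $a$ to the right channel $b$ is

$$\mathcal T_{ba}=(1-|\rho_{1a}|^2)(1-|\rho_{2b}|^2)\left|\big[(\mathbf 1-\hat{\mathbf S}\mathbf Z)^{-1}\hat{\mathbf S}\big]_{2b,1a}\right|^2, \tag{26}$$

and it is zero if either channel is closed.

One might expect new resonances between different channels. Appendix A shows that there are none: *for any finite cross-section and any inclusion, the limits are labelled by the same relations (9)*.

The weak limit $\langle\mathcal T_{ba}\rangle$ is the following average of (26). In the non-resonant case, all phases $2q_aL_j$ are replaced by independent uniform angles. In the resonant case, they are replaced according to

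$$2q_aL_1\to2q_aL_1^0+m\vartheta_a,\qquad 2q_aL_2\to2q_aL_2^0+n\vartheta_a . \tag{27}$$

Here $(L_1^0,L_2^0)$ is any integer solution of (9), and the angles $\vartheta_a$ are independent and uniform. In both cases, channels with equal $\nu_a$ share their angles. The limits are

$$J=\frac{\Delta T}{2\pi}\sum_{a,b}\int\langle\mathcal T_{ba}\rangle\,d\omega,\qquad
T_2=T_-+\frac{\Delta T}{2\pi\mathcal A}\sum_{a,b}\int_0^\pi\langle\mathcal T_{ba}\rangle\cosh2y_{2b}\,dq_b, \tag{28}$$

together with the mirror expression for $T_1$.

For a planar layer of isotopes, the channels do not mix. With equal frictions, the closed forms (13) and (18) apply to each channel, and both integrals in (14) are averaged over $\nu_a$. For a hypercubic lattice with periodic sides, the width can then be sent to infinity. The integrals are continuous in $\nu$, so this average becomes an integral over the transverse wave vector.

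Since $\Theta_+>\Theta_0$ for every $\nu$, the central position retains a strictly smaller resistance than the non-resonant one. Thus the universal limit fails to exist in every dimension, even for infinite width.

## 6. Concluding remarks.

For a linear chain with any conservative inclusion, Eqs. (13) and (14) give all thermodynamic limits of the Kapitza resistance. They consist of one background value and a countable family of resonant values, which can accumulate only at the background. The resonant values depend on the fragment lengths down to a single particle. This dependence can change the resistance by an arbitrarily large factor, and can change its scaling with the defect mass. It cannot change the sign of the resistance in a chain.

Two questions remain within the linear theory. Non-uniqueness of the limit has been proved here for reflecting symmetric systems and for the class covered by (17), but not for every reflecting inclusion. For inclusions that mix the channels of a bar, the limits are classified but remain multiple phase averages. Nonlinear chains are outside the scope of this work.

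## APPENDIX A: PASSAGE TO THE LIMIT OF INFINITE LENGTH.

### 1. The chain.

Let $G_{ll'}$ be the symmetric Green function of the damped system, and let $L,R$ denote the terminal sites. The identity

$$\operatorname{Im}G_{RR}=\omega\gamma_1|G_{RL}|^2+\omega\gamma_2|G_{RR}|^2$$

gives $\omega\gamma_1|G_{RL}|^2\le|G_{RR}|-\omega\gamma_2|G_{RR}|^2\le1/(4\omega\gamma_2)$. Hence $\mathcal T\le1$.

For a site of mass $M_l$, define

$$P_l(d\omega)=\frac{2M_l}\pi\,\omega^2\left(\gamma_1|G_{lL}|^2+\gamma_2|G_{lR}|^2\right)d\omega,\qquad\omega>0 .$$

By equipartition this is a probability measure. The local temperature $T(l)$ is its integral with the two terms weighted by $T_+$ and $T_-$. In particular, $T_-\le T(l)\le T_+$.

The cosine transform of $P_l$ is the normalized equilibrium velocity autocorrelation. This is a diagonal element of $e^{\mathbf D\tau}$, where $\mathbf D$ is the matrix of the damped first-order equations of motion. The matrix $\mathbf D$ has finite range, and its norm is bounded independently of the lengths.

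As the distance from $l$ to both ends of its fragment grows, the exponential series therefore converges to that of the infinite uniform chain. By Lévy's continuity theorem, $P_l$ converges weakly to the measure $dq/\pi$ on the propagation zone. The same argument at the defect site gives the convergence used in Section 4.

For $l=N_2-d$, solving the equations from the right end gives $G_{lL}=G\psi_d$. Consequently,

$$\psi_d=\frac{\sin(d+1)q-i\gamma_2\omega\sin dq}{\sin q},\qquad
T(l)-T_-=\frac{\Delta T}{2\pi\gamma_2}\int_0^\infty\mathcal T|\psi_d|^2d\omega . \tag{A1}$$

Outside the zone, $|\cos q|\ge1$ and hence $|\psi_d|\ge d+1$. Taking $d=N_2-1$ shows that the integral of $\mathcal T$ outside the zone is at most $2\pi\gamma_2/N_2^2$. Small neighborhoods of the zone edges contribute little, because $\mathcal T\le1$. This proves the formula for $J$ in (8).

For the temperature, take a finite union $I$ of closed intervals in $(0,\pi)$ whose complement has length less than $\pi\varepsilon$. By the weak convergence of $P_l$, frequencies outside $I$ contribute at most $2\varepsilon\Delta T$ to (A1), except at a bounded number of sites. On $I$,

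$$\frac{|\psi_d|^2d\omega}{\gamma_2}=\left(\cosh2y_2-\operatorname{Re}\big[h\,e^{2idq}\big]\right)dq,\qquad h=\frac{e^{2iq}+\gamma_2^2\omega^2}{2\gamma_2\omega\sin q}. \tag{A2}$$

Bessel's inequality gives

$$\sum_d\Big|\int_I\mathcal Th\,e^{2idq}dq\Big|^2\le\pi\int_I|h|^2dq,$$

and this bound does not depend on the lengths. So the oscillating term contributes more than $\varepsilon\Delta T$ at only a bounded number of sites. At all remaining sites, $T(l)-T_-$ is within $3\varepsilon\Delta T$ of

$$\frac{\Delta T}{2\pi}\int_I\mathcal T\cosh2y_2\,dq .$$

Average over the fragment, let the lengths tend to infinity, and then let $I$ increase to the whole zone. Monotone convergence gives $T_2$ in (8). Interchanging the two ends gives $T_1$.

### 2. The bar.

The preceding argument applies to each channel of a fragment, with $\mathcal T$ summed over the channels of the opposite thermostat. The Green function identity again bounds this sum by 1. It remains to find the weak limit on compact sets of non-exceptional frequencies.

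The matrix inverted in (25) has a negative definite imaginary part when $\operatorname{Im}\omega^2>0$. Its determinant continues analytically across each interval between zone edges, and so has only isolated zeros there. We exclude small neighborhoods of these zeros and of the edges.

On the remaining set, $\mathbf S$ is bounded. In closed channels, the factors $e^{iq_aL_j}$ in (5) vanish exponentially. In open channels, $\|\mathbf Z\|$ stays below 1 and $\hat{\mathbf S}$ is unitary. Thus (4) and (5), with $\mathbf S$ from (25), remain uniformly solvable and give (26) with a uniformly vanishing error.

The Fourier series of (26) in the phases converges absolutely and uniformly. A harmonic has the form

$$\exp\Big(2i\sum_as_aq_a\Big),\qquad s_a=p_{1a}L_1+p_{2a}L_2,$$

where the sum runs over the open channels with distinct $\nu_a$. We claim that it tends weakly to zero whenever the vector $\mathbf s=(s_a)$ satisfies $|\mathbf s|\to\infty$.

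The derivatives

$$\frac{dq_a}{d(\omega^2)}=\big[(\omega^2-\nu_a^2)(\nu_a^2+4-\omega^2)\big]^{-1/2}$$

are linearly independent on any interval. To see this, continue a linear relation analytically to the smallest $\nu_a^2$. Only one term diverges there, so its coefficient vanishes, and the argument can be repeated.

Now pass to a subsequence with $\mathbf s/|\mathbf s|\to\mathbf s^*$. The derivative of $\sum_as_a^*q_a$ is analytic and not identically zero, so it has finitely many zeros on the compact set. Remove small neighborhoods of them. Integration by parts against a smooth test function gives $O(1/|\mathbf s|)$ on the rest, which proves the claim.

A harmonic therefore survives only if every $s_a$ is bounded. In the non-resonant case, this requires all $p_{ja}=0$. In the resonant case, it requires $mp_{1a}+np_{2a}=0$ for each $a$. These are exactly the harmonics retained by the averages of Section 5.

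## APPENDIX B: FOURIER COEFFICIENTS OF THE TRANSMISSION.

Put $b=\tanh x$, $b_j=\tanh y_j$ and $f(z)=(b-z)/(1-bz)$. We may assume $t\neq0$, since $t$ has finitely many zeros. The denominator in (7) is $|1-bz_1|^2\,|1-z_2f(z_1)|^2$, and $|f(z_1)|<1$. For $|c|<1$ and $p\ge0$, expansion in geometric series gives

$$\frac1{2\pi}\int_0^{2\pi}\frac{e^{-ip\varphi}\,d\varphi}{|1-ce^{i\varphi}|^2}=\frac{c^p}{1-|c|^2}.$$

Hence

$$\frac1{2\pi}\int_0^{2\pi}\mathcal Te^{-ip_2\varphi_2}d\varphi_2=V(\varphi_1)\,[b_2f(z_1)]^{p_2}, \tag{B1}$$

$$V=\frac{(1-b^2)(1-b_1^2)(1-b_2^2)}{|1-bz_1|^2-b_2^2|b-z_1|^2}=\frac2{A_1-B_1\cos\varphi_1}. \tag{B2}$$

Here $A_{1,2}=\cosh2y_{2,1}+\cosh2x\cosh2y_{1,2}$ and $B_j=\sinh2x\sinh2y_j$. Direct expansion gives $A_j^2-B_j^2=Q^2$. With $\lambda_1=B_1/(A_1+Q)$, it follows that

$$V=\frac2Q\,\frac{1-\lambda_1^2}{|1-\lambda_1e^{i\varphi_1}|^2}.$$

This is a Poisson kernel. For $p_1,p_2\ge0$, the function $z^{p_1}[b_2f(b_1z)]^{p_2}$ is analytic in the closed unit disc. By the Poisson formula, the left side of (10) equals

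$$\frac2Q\,\lambda_1^{p_1}\,[b_2f(b_1\lambda_1)]^{p_2}.$$

The coefficient with $(p_1,p_2)=(0,1)$ can also be computed by integrating over $\varphi_1$ first, which gives $2\lambda_2/Q$. Thus $b_2f(b_1\lambda_1)=\lambda_2$, and (10) follows.

To prove (15), use $\lambda_j^{-1}+\lambda_j=2A_j/B_j$ and $\lambda_j^{-1}-\lambda_j=2Q/B_j$:

$$\frac{1+\lambda_1\lambda_2}{1-\lambda_1\lambda_2}=\frac{A_1B_2+A_2B_1}{Q(B_1+B_2)}
=\frac{\cosh(y_1+y_2)}{\cosh(y_1-y_2)}\;\frac{\cosh2x+\cosh(2y_1-2y_2)}{Q}. \tag{B3}$$

Since $\cosh2x+\cosh2y=2(\sinh^2x+\cosh^2y)$, the last expression equals $\sqrt{\Theta_+/\Theta_-}$. Points where some $B_j$ vanishes follow by continuity.

## APPENDIX C: ASYMPTOTIC EXPRESSIONS.

### 1. Large offset.

Set

$$\Lambda_j=\lambda_je^{i\arg(r_j\rho_j)},\qquad \sigma=\frac{b_2^2(1-b_1^2)}{1-b_2^2},\qquad \Omega=1+|r_1\rho_1|^2+\sigma|t|^2 .$$

The first denominator in (B2) equals $(1-b_2^2)(\Omega-2bb_1\cos\varphi_1)$. Therefore

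$$\Lambda_1=\frac{2r_1\rho_1}{\Omega+\sqrt{\Omega^2-4|r_1\rho_1|^2}},\qquad
\Theta_0=\frac{(1+\sigma)|t|^2}{\sqrt{\Omega^2-4|r_1\rho_1|^2}}, \tag{C1}$$

and similarly for $\Lambda_2$.

By (5), $\sigma$ is analytic on $[0,\pi]$ and positive at $\pi$. Also,

$$\Omega\pm2|r_1\rho_1|=(1\pm|r_1\rho_1|)^2+\sigma|t|^2 .$$

Under the assumptions for (17), the radicand in (C1) is thus positive on $[0,\pi)$ and has a zero of order exactly two at $\pi$. So $\Lambda_j$ and $\Theta_0$ are smooth on $[0,\pi]$, and $\Theta_0$ has a simple zero at $\pi$. Moreover, $\Lambda_j(0)=0$, $\Lambda_j(\pi)=1$, and $|\Lambda_j|\le e^{-c(\pi-q)}$ for some $c>0$.

Equations (13) and (14) give

$$\begin{gathered}
\big(R_K-R_K^0\big)\frac J{\Delta T}=-2\operatorname{Re}\sum_{p\ge1}\int_0^\pi h_p\,e^{2ipkq}dq,\\
h_p=g\,(\Lambda_1^n\bar\Lambda_2^m)^p,\qquad g=\frac{\Theta_0}\pi\left(1+\tfrac12R_K^0\,\mathcal T_hv\right).
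\end{gathered} \tag{C2}$$

The function $\mathcal T_hv$ is smooth and vanishes at $\pi$. Hence $h_p(0)=h_p'(0)=h_p(\pi)=0$ and $h_p'(\pi)=\Theta_0'(\pi)/\pi<0$. Two integrations by parts yield

$$\int_0^\pi h_pe^{2ipkq}dq=\frac1{4p^2k^2}\left[\frac{\Theta_0'(\pi)}\pi-\int_0^\pi h_p''\,e^{2ipkq}dq\right].$$

The bounds $g=O(\pi-q)$ and $|\Lambda_j|\le e^{-c(\pi-q)}$ show that $\int|h_p''|\,dq$ is bounded uniformly in $p$. For each $p$, the last integral tends to zero as $|k|\to\infty$. Summing with $\sum p^{-2}=\pi^2/6$, and using $J\to J^0$, gives (17).

### 2. Heavy defect.

Here $c$ and $C$ denote positive constants independent of $\mu$ and $q$. On $(0,\pi)$ one has $\xi\ge\mu q/2$ and $\zeta\ge c\mu q^3$. Near $q=0$, Eqs. (5) and (18) give

$$\chi=2qk-(n-m)\arctan(1/\xi)+O(q^3).$$

Suppose that $\xi\to\infty$ while $\zeta$ and $\xi\chi$ converge. Then $\xi\Theta_0\to(1+\zeta^2)^{-1/2}$ and $\xi(1-w)\to(m+n)\sqrt{1+\zeta^2}$. Equation (13) gives

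$$\Theta\to\frac{2(m+n)}{(m+n)^2(1+\zeta^2)+(\xi\chi)^2}. \tag{C3}$$

*Case $k=0$.* Put $q=(\mu\gamma)^{-1/3}s$. Then $\zeta\to s^3$ and $\xi\chi\to m-n$. The bound $\Theta\le\Theta_+\le(1+cs^6)^{-1}$ justifies dominated convergence in (19):

$$\frac J{\Delta T}\sim\frac1{\pi\mu}\int_0^\infty\frac{2(m+n)s^2\,ds}{(m+n)^2s^6+2(m^2+n^2)}=\frac1{3\mu\sqrt{2(m^2+n^2)}} .$$

*Case $k\ne0$.* Put $q=(\mu|k|)^{-1/2}s$. Then $\zeta\to0$ and $\xi\chi\to s^2\operatorname{sgn}k-(n-m)$.

To obtain a dominating function, note that (18) implies $1-w\le2(m+n)\sqrt{\Theta_-/\Theta_+}$. Together with (13), this gives

$$\Theta\le\frac{\Theta_0(1-w)}{\sin^2(\chi/2)}\le\frac{2(m+n)}{\xi^2\sin^2(\chi/2)}.$$

For $s\ge s_0$ and $q\le q_0$, with suitable constants $s_0$ and $q_0$, one has $|k|q\le|\chi|\le\pi$. Hence $\Theta\le Cs^{-4}$ there. For $s<s_0$ we use $\Theta\le1$. The region $q>q_0$ contributes $O(\mu^{-2})$, because $\Theta\le\Theta_+$. Thus

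$$\frac J{\Delta T}\sim\frac{\gamma}{\pi(\mu|k|)^{3/2}}\int_0^\infty\frac{2(m+n)s^2\,ds}{(m+n)^2+\big(s^2-(n-m)\operatorname{sgn}k\big)^2}.$$

The second line of (21) now follows from

$$\int_0^\infty\frac{s^2\,ds}{\alpha^2+(s^2-\beta)^2}=\frac{\pi}{2\sqrt2\,\big(\sqrt{\alpha^2+\beta^2}-\beta\big)^{1/2}} .$$

*Non-resonant case.* Put $q=(\mu\gamma)^{-1/3}s$ again. Then $\mu q\,\Theta_0/2\to(1+s^6)^{-1/2}$, and this quantity is bounded by $(1+cs^6)^{-1/2}$. Dominated convergence gives

$$\frac J{\Delta T}\sim\frac{2\gamma^{1/3}}{\pi\mu^{5/3}}\int_0^\infty\frac{s\,ds}{\sqrt{1+s^6}}=\frac{\Gamma(1/3)\Gamma(1/6)}{3\pi^{3/2}}\,\frac{\gamma^{1/3}}{\mu^{5/3}},$$

which is the last line of (21).
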